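# A necessary and sufficient condition for the strong maximum principle for constant coefficient subequations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson characterized the strong maximum principle for degenerate elliptic equations $\mathbf F(D^2u)=0$ under an invariance hypothesis. Without invariance, their necessary condition and their sufficient condition leave a gap. We close it. For every such equation, in every dimension, the principle fails exactly when there is a sequence of convex functions of finite energy. We deduce stronger forms of both halves of their theorem, and explicit necessary and sufficient tests for convex and for semialgebraic subequations.

## 1. Introduction

Let $n\ge2$. A *subequation* is a closed, nonempty, proper set $F$ of symmetric $n\times n$ matrices with $F+\mathcal P\subset F$, where $\mathcal P=\{A\ge0\}$. An upper semicontinuous function $u$ is *$F$-subharmonic* if $D^2\varphi(x)\in F$ whenever $\varphi\in C^2$ touches $u$ from above at $x$. A continuous $u$ is *$F$-harmonic* if, in addition, $D^2\varphi(x)\notin\operatorname{Int}F$ whenever $\varphi$ touches $u$ from below at $x$.

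The *strong maximum principle* (SMP) holds for $F$ if every $F$-subharmonic function that attains its maximum on a connected open set is constant. It holds trivially if $0\notin F$ and fails trivially if $0\in\operatorname{Int}F$. **We assume throughout that $0\in\partial F$.**

### Known results

For a unit vector $e$, put $P_e=e\otimes e$ and $P_{e^\perp}=I-P_e$. For $y\ge0$, put
$$f_e(y)=\sup\{\mu: yP_{e^\perp}-\mu P_e\in F\},\qquad \overline f=\sup_e f_e,\qquad \underline f=\inf_e f_e .$$
The subequation is *borderline* if $F\cap(-\mathcal P)=\{0\}$. Otherwise a quadratic function violates the SMP.

**Theorem (Harvey–Lawson [HL1, Theorem A′]).** *Let $F$ be borderline. The SMP holds if $\int_{0^+}dy/\overline f(y)=\infty$. It fails if $\int_{0^+}dy/\underline f(y)<\infty$.*

This is a characterization when $\overline f=\underline f$. Subequations to which neither test applies are called *gap subequations* in [HL1].

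To my knowledge, this is the best previous result for general $F$. The earlier condition of Barles and Busca [BB] amounts here to $\overline f(y)=O(y)$. Later papers such as [BG, BGI, LOT] treat particular operators, or allow lower order terms under structure conditions, and do not decide the gap. For a different, quasilinear class of anisotropic equations, Bertone, Cellina and Marchini [BCM] showed that non-radial barriers can prove the SMP beyond the radial threshold.

### New results

For $k\in\mathbb Z$, $p\in\mathbb R^n$ and $X\ge0$, define
$$\Theta_k(p,X)=\inf\{\delta\ge0:\ 4^{-k}(\delta X-p\otimes p)\in F\}\in[0,\infty].$$
For a convex function $\phi$, the symbol $D^2\phi$ denotes its pointwise (Alexandrov) Hessian, which exists almost everywhere.

**Definition.** A *finite-energy sequence* is a sequence $(\phi_k)_{k\ge k_0}$ of convex functions on an open ball $B$ that converges pointwise to a finite **nonconstant** function and satisfies
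$$\sum_k\int_B\Big(|\phi_{k+1}-\phi_k|+\Theta_k(D\phi_k,D^2\phi_k)\Big)\,dx<\infty .$$

**Theorem 1.** *For every subequation with $0\in\partial F$, the following are equivalent.*

1. *The SMP fails for $F$.*
2. *There is a finite-energy sequence.*
3. *On some ball there is a nonconstant $F$-harmonic function $u\le0$ that vanishes on a nonempty open set.*

No invariance, homogeneity, convexity or regularity of $F$ is assumed. The criterion involves only convex functions, and they need only satisfy an integral bound. These two features lead to explicit tests.

For a unit vector $e$ and $k\geq 0$, put
$$a_k(e)=\Theta_k(e,I)=4^k\operatorname{dist}(-4^{-k}P_e,F)\in[0,1],$$
with distance measured in the operator norm. For $g\ge0$ on $S^{n-1}$, let $\|g\|_*=\sup\int g\,d\omega$. The supremum is over positive measures on $S^{n-1}$ that give mass at most $r$ to every closed ball of radius $r$. Thus $\|g\|_*\le2\sup g$, and $\|g\|_*\le C\int_{S^1}g$ when $n=2$.

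**Theorem 2.** *Let $F$ be borderline.*

*(a) The SMP holds if every point of $S^{n-1}$ has an open neighbourhood $U$ with $\sum_k\|\mathbf 1_U/a_k\|_*^{-1}=\infty$.*

*(b) The SMP fails if $\int_{0^+}dy/f_e(y)<\infty$ for all $e$ in a set of positive surface measure.*

*(c) The SMP fails if there are unit vectors $e_k$ with*
$$\sum_k\Big(|e_{k+1}-e_k|+\sqrt{a_k(e_k)}\Big)<\infty. \tag{1}$$
*In particular, it fails if $\int_{0^+}dy/\sqrt{yf_e(y)}<\infty$ for a single $e$.*

By Lemma 9 below, the Harvey–Lawson sufficient condition is $\sum_k(\sup 1/a_k)^{-1}=\infty$. Part (a) replaces the supremum by a local average. Part (b) replaces their condition on all directions at once by a condition on a set of positive measure.

**Theorem 3.** *Let $F$ be borderline.*

*(a) If $F$ is convex, the SMP fails if and only if (1) holds for some unit vectors $e_k$.*

*(b) Suppose that $F$ is convex, and that either $n=2$ or $F$ is definable in an o-minimal expansion of the real field. Then the SMP holds if and only if*
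$$\int_{0^+}\frac{dy}{\sqrt{y\,\overline f(y)}}=\infty .$$

*(c) If $F$ is semialgebraic (convex or not), the SMP holds if and only if $\overline f(y)=O(y)$ as $y\to0^+$.*

The integral in (b) is of the type found by Vázquez [V] for equations with absorption. Section 6 treats planar gap subequations with $\overline f(y)\asymp y\log^\gamma(1/y)$ whose degenerate directions form a set of dimension $s\in[0,1]$. For these, the SMP holds exactly when $\gamma\le2/(1+s)$.

The proof of Theorem 1 borrows Perron's method, the treatment of convex envelopes in [ALL], and the Alexandrov–Bakelman–Pucci idea of sliding a test function and measuring the contact set, as in [S].

## 2. Preliminaries

The following properties come directly from the closedness of $F$ and from $F+\mathcal P\subset F$.

- $\Theta_k$ is lower semicontinuous and is nonincreasing in $X$.
- If $\Theta_k(p,X)\le\delta<\infty$, then $4^{-k}(\delta X-p\otimes p)\in F$. This matrix lies in $\operatorname{Int}F$ if $X>0$ and $\delta>\Theta_k(p,X)$.
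- $\Theta_k(p,tX)=\Theta_k(p,X)/t$ for $t>0$, and $\Theta_k(tp,X)\le\Theta_k(p,X)$ for $|t|\le1$.
- $\Theta_k(2p,2X)=2\Theta_{k-1}(p,X)$.

We often use the inequality $(p+q)\otimes(p+q)\le2p\otimes p+2q\otimes q$. As usual, a viscosity test function need only have a second order Taylor expansion at the contact point.

We also use standard facts about convex functions ([R, §§10, 24], [Vi, Chapter 14]). The pointwise Hessian is the density of the absolutely continuous part of the distributional Hessian, which is a nonnegative matrix measure. At a point of twice differentiability, the subdifferential has the corresponding first order expansion. Pointwise convergence of finite convex functions on an open ball to a finite limit is locally uniform. Subgradients taken at points tending to a differentiability point of the limit converge to its gradient there.

Finally, we need the following result.

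**Dirichlet problem** ([HL2, Theorem 6.2], applied to a ball). *For any subequation $F$, any ball $D$ and any continuous function on $\partial D$, there is an $F$-harmonic function $u\in C(\overline D)$ with these boundary values.*

Since $0\in\partial F$, this solution lies between the minimum and the maximum of its boundary values. This is [HL1, Theorem 2.1], applied to $F$ and to its dual.

In Theorem 1, the implication 3⇒1 is trivial. We prove 1⇒2 and 2⇒3.

## 3. Failure of the SMP gives a finite-energy sequence

Put $C_n=2(n+2)$.

**Lemma 4.** *Let $D$ be an open ball with centre $x_0$. Let $u\le0$ be bounded and $F$-subharmonic near $\overline D$, with $u(x_0)=0$, and put $w=\sqrt{-2u}$. Let $\psi\in C(\overline D)$ be convex, with $\psi+2^{k-1}w\ge0$. Then there is a finite convex function $\phi\le\psi$ on $D$ such that*
$$\phi+2^kw\ge0\ \text{ on }D,\qquad \Theta_k(D\phi,D^2\phi)\le C_n(\psi-\phi)\ \text{ a.e.}$$

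*Proof.* Let $h\le\psi$ be bounded, lower semicontinuous and convex on $\overline D$. Call $x$ *extreme for $h$* if $(x,h(x))$ is an extreme point of the epigraph. Truncate the epigraph at a height above $\max\psi$. The theorems of Minkowski and Carathéodory then show that every $x\in\overline D$ has a representation
$$x=\sum\theta_ix_i,\qquad h(x)=\sum\theta_ih(x_i),\qquad \theta_i>0,\quad\sum\theta_i=1, \tag{2}$$
using at most $n+2$ extreme points $x_i$.

Let $\mathcal A$ be the class of those $h$ with the following property. If $x$ is extreme and $h(x)<\psi(x)$, then $x\in D$, and some convex quadratic polynomial $q$ touches $h$ from above at $x$ and satisfies
$$\Theta_k(Dq(x),D^2q)>C_n\big(\psi(x)-q(x)\big). \tag{3}$$
Clearly $\psi\in\mathcal A$.

**Step 1: every $h\in\mathcal A$ satisfies $h+2^kw\ge0$.** Suppose not, and put $w_\varepsilon=\sqrt{\varepsilon-2u}$. For small $\varepsilon>0$, the lower semicontinuous function $h+2^kw_\varepsilon$ has a negative minimum at some $x\in\overline D$. Let $\delta=2^kw_\varepsilon(x)>0$. Then $h(x)<-\delta$ and $\psi(x)\ge-\delta/2$. By (2) and the convexity of $\psi$,
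$$\delta/2<(\psi-h)(x)\le\sum\theta_i(\psi-h)(x_i).$$
So for some $i$,
$$\delta/\theta_i<C_n(\psi-h)(x_i). \tag{4}$$
In particular $x_i\in D$, and hence $x\in D$.

Let $q$ be the polynomial associated with $x_i$, and put $p=Dq(x_i)$, $X=D^2q$. Replacing $x_i$ by $x_i+\xi/\theta_i$ in (2) and using convexity gives, for small $\xi$,
$$h(x+\xi)\le h(x)+p\cdot\xi+\frac{X\xi\cdot\xi}{2\theta_i}.$$
Since $x$ minimizes $h+2^kw_\varepsilon$, it follows that
$$u(x+\xi)\le\frac\varepsilon2-\frac{4^{-k}}2\Big(\delta-p\cdot\xi-\frac{X\xi\cdot\xi}{2\theta_i}\Big)^2,$$
with equality at $\xi=0$. Therefore $4^{-k}\big((\delta/\theta_i)X-p\otimes p\big)\in F$. This says that $\Theta_k(p,X)\le\delta/\theta_i$, contradicting (3) and (4).

**Step 2: a minimizing sequence.** By Step 1, $h(x_0)\ge0$ for all $h\in\mathcal A$. Hence
$$h(x)\ge2h(x_0)-h(2x_0-x)\ge-\max\psi. \tag{5}$$
Choose $h_1=\psi\ge h_2\ge\cdots$ in $\mathcal A$ with
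$$\int_D h_{j+1}\le\inf\Big\{\int_D h:\ h\in\mathcal A,\ h\le h_j\Big\}+\frac1j .$$
These functions converge locally uniformly in $D$ to a finite convex function $\phi\le\psi$ with $\phi+2^kw\ge0$.

**Step 3: the differential inequality.** Suppose that $\Theta_k(D\phi,D^2\phi)>C_n(\psi-\phi)$ at a point $x$ of twice differentiability. Let $q(y)$ be the second order Taylor polynomial of $\phi$ at $x$, plus $\varepsilon(2|y-x|^2-\rho^2)$. Choose first $\varepsilon>0$ and then $\rho>0$ small, and let $b=B(x,\rho)\Subset D$. Then $q(x)<\phi(x)$ and $q>\phi$ on $\partial b$. By lower semicontinuity of $\Theta_k$, inequality (3) holds at every point of $b$.

For large $j$ we have $q>h_j$ on $\partial b$. Let $\tilde h$ equal $\min(h_j,q)$ on $\overline b$ and $h_j$ elsewhere, and let $h'$ be its convex envelope. The truncated epigraph of $h'$ is the convex hull of the compact truncated epigraph of $\tilde h$. Thus $h'$ is lower semicontinuous, and $h'(y)=\tilde h(y)$ whenever $y$ is extreme for $h'$. For such a point there are two cases.

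- If $h'(y)=h_j(y)$, then $y$ is also extreme for $h_j$. Any polynomial touching $h_j$ from above at $y$ also touches $h'$ from above.
- Otherwise $y\in b$, and $q$ touches $h'$ from above at $y$.

Hence $h'\in\mathcal A$. Moreover $h'\le h_j$ and $\int(h_j-h')\ge\int_b(\phi-q)_+=:c>0$. So $\int h_{j+1}\le\int h_j-c+1/j$ for all large $j$, which contradicts (5). ∎

**Proof of 1⇒2.** Let $u$ violate the SMP, with maximum $0$. Replacing $u$ by $\max(u,-1)$, we may assume that it is bounded. The set $\{u=0\}$ is relatively closed and is not open. So there are points $x_0,x_1$ and a radius $R$ such that $u(x_0)=0$, $u(x_1)<0$, $x_1\in B:=B(x_0,R)$, and $u$ is defined near $\overline{B(x_0,2R)}$.

For small $\varepsilon,\rho>0$, the function $\phi_0=\varepsilon(|x-x_1|^2-\rho^2)$ satisfies $\phi_0+w\ge0$. Apply Lemma 4 successively on the balls $B(x_0,(1+2^{-k})R)$, $k\geq1$. This gives convex functions $\phi_0\ge\phi_1\ge\cdots$ on $B$ with
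$$\phi_k(x_0)\ge0,\qquad \Theta_k(D\phi_k,D^2\phi_k)\le C_n(\phi_{k-1}-\phi_k)\quad\text{a.e.}$$
As in (5), they are uniformly bounded on $B$. Summing over $k\ge1$ and telescoping shows that the energy is finite. The limit is nonconstant, because it is negative at $x_1$ and nonnegative at $x_0$. ∎

## 4. A finite-energy sequence gives a counterexample

The energy controls $\Theta_k$ only on average. The next lemma lets us translate the $\phi_k$ so that their contact points with a solution mostly avoid the places where $\Theta_k$ is large.

**Lemma 5.** *Let $\phi$ be strictly convex on an open ball $B$. Let $K\neq\emptyset$ be compact, and let $Z$ be an open ball with $K+Z\subset B$. For almost every $z\in Z$, the function $\phi$ has a unique maximum point $y(z)$ on $K+z$. For every Borel set $E$,*
$$|\{z\in Z: y(z)\in E\}|\le|E|.$$

*Proof.* The function $T(z)=\max_{K+z}\phi$ is convex, and every maximum point $y$ satisfies $\partial\phi(y)\subset\partial T(z)$. By strict convexity, the subdifferentials of $\phi$ at distinct points are disjoint. So the maximum point is unique wherever $T$ is differentiable.

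The map $y$ is injective. Indeed, if $y(z)=y(z')=y$, then $y+(z-z')\in K+z$ and $y-(z-z')\in K+z'$. Thus $\phi(y\pm(z-z'))\le\phi(y)$, which forces $z=z'$.

If $K$ is finite, then $y$ is an injective piecewise translation, and the estimate follows. In general, take increasing finite sets $K_j\subset K$ with dense union. Their maximum points $y_j(z)$ converge to $y(z)$ almost everywhere. Fatou's lemma gives the estimate for open $E$, and outer regularity gives it for Borel $E$. ∎

We now prove 2⇒3. Fix the constants $\kappa=10^{-5}$ and $\eta=10^{-7}$.

### 4.1. Set-up

Let $(\phi_k)$ be a finite-energy sequence on $B\subset\{|x|\le R_0\}$. The functions $\psi_k=\frac12(\phi_k+2^{-k}|x|^2)$ satisfy
$$\Theta_k(D\psi_k,D^2\psi_k)\le2\Theta_k(D\phi_k,D^2\phi_k)+2^{1-k}R_0^2.$$
So we may assume that each $\phi_k$ is strongly convex. Define
$$G_k=\Theta_k(D\phi_k,D^2\phi_k)+|\phi_k-\phi_{k+1}|+|\phi_k-\phi_{k-1}|,$$
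and set $G_k=\infty$ on a Borel null set containing the points where $\phi_k$ is not twice differentiable. Then $\sum_k\int_BG_k<\infty$.

The limit $\phi_\infty$ has a nonzero gradient at some point $x^*$. For a small ball $D\Subset B$ centred at $x^*$, there is a point $x_*\in\partial D$ with $\phi_\infty(x_*)<\phi_\infty(x^*)$. After subtracting a constant from all the $\phi_k$, we have $\phi_\infty(x_*)<0<c<\phi_\infty(x^*)$ for some $c$.

By locally uniform convergence, we can choose a neighbourhood $\Gamma$ of $x_*$ in $\partial D$, a ball $W\subset D$ about $x^*$, a ball $Z$ about $0$ with $\overline D+\overline Z\subset B$, and an index $k_0$ such that
$$\phi_k<0\ \text{ on }\Gamma+Z,\qquad \phi_k>c\ \text{ on }W+Z\qquad(k\ge k_0), \tag{6}$$
$$\sum_{k>k_0}\int_BG_k<\frac{\eta c|Z|}{200}. \tag{7}$$

Put $\varepsilon=2^{-k_0}c/10$. Solve the Dirichlet problem to obtain $v\in C(\overline D)$ such that $-v$ is $F$-harmonic. Choose the boundary values of $v$ to lie in $[0,\kappa\varepsilon^2]$, to vanish outside $\Gamma$, and not to vanish identically. Then $0\le v\le\kappa\varepsilon^2$, $v\not\equiv0$ in $D$, and
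$$-D^2\varphi(x)\notin\operatorname{Int}F\quad\text{whenever $\varphi$ touches $v$ from above at $x\in D$.} \tag{8}$$
It suffices to prove that $v=0$ on $W$.

For $k\ge k_0$, $r>0$ and $z\in Z$, define
$$T_k(r,z)=\max\Big(\{0\}\cup\{\phi_k(x+z):x\in\overline D,\ v(x)\ge\kappa r^2\}\Big).$$
These functions are uniformly bounded, uniformly Lipschitz in $z$, nonincreasing in $r$, and zero for $r>\varepsilon$. Set $T_k(0,z)=T_k(0^+,z)$.

**Lemma 6.** *For fixed $k$ and $z$, the function $S(\tau)=T_k(\sqrt\tau,z)$ is convex.*

*Proof.* Write $\phi=\phi_k(\cdot+z)$. Let $0<\tau_1<\tau_2$ and $c_i=S(\tau_i)$. We may assume that $c_1>c_2$. Let $\ell$ be the decreasing affine function with $\ell(c_i)=\kappa\tau_i$, and put $O=\{x\in D:c_2<\phi(x)<c_1\}$.

On $\partial D\cap\{\phi\ge0\}$ we have $v=0$, by (6). A point of $D\cap\{\phi=c_i\}$ is a limit of points where $\phi>c_i$, so $v\le\kappa\tau_i$ there. Hence $v\le\ell\circ\phi$ on $\partial O$.

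The function $v-\ell\circ\phi$ has no local maximum in $D$. At such a point a strictly concave quadratic polynomial would touch $v$ from above. This contradicts (8), since $\operatorname{Int}\mathcal P\subset\operatorname{Int}F$. Therefore $v\le\ell\circ\phi$ in $O$.

Now let $\tau_1<\tau<\tau_2$ and $v(x)\ge\kappa\tau$. By the above, either $\phi(x)\le c_2$ or $x\in O$. In both cases $\phi(x)\le\ell^{-1}(\kappa\tau)$. Thus $S(\tau)\le\ell^{-1}(\kappa\tau)$, which is convexity. ∎

In particular, $T_k$ is continuous. For $r>0$ with $T_k(r,z)>0$, the points $y=x+z$ that realize the maximum form a nonempty compact set. This set-valued map has closed graph, so it has a Borel selection $y_k(r,z)$. Define the set of bad levels and its weight by
$$E_k(z)=\{r>0:\ T_k(r,z)>0,\ G_k(y_k(r,z))\ge\eta2^kr\},\qquad \beta_k(z)=2^k|E_k(z)|.$$
Apply Lemma 5 with $K=\{v\ge\kappa r^2\}$ for each $r$. By Tonelli's theorem,
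$$\int_Z\beta_k(z)\,dz\le2^k\int_0^\infty|\{G_k\ge\eta2^kr\}|\,dr=\frac1\eta\int_BG_k .$$
By (7), there is a $z\in Z$ with
$$\sum_{k>k_0}\beta_k(z)<c/200. \tag{9}$$
We fix this $z$ and drop it from the notation. For $s>0$, put
$$N_k(s)=\min_{r\ge0}\big(T_k(r)+s2^kr\big),\qquad b_k=N_k(1).$$

### 4.2. Two inequalities

**Lemma 7.** *For $k>k_0$, we have $N_k(1.9)\le b_{k+1}+2\beta_k$ and $N_k(0.4)\le b_{k-1}+\frac12\beta_k$.*

*Proof.* Let $j=k\pm1$. If $r'>0$ and $r'\notin E_k$, then $T_k(r')\le T_j(r')+\eta2^kr'$. This is trivial when $T_k(r')=0$. Otherwise it follows by evaluating $\phi_j$ at $y_k(r')$.

Given $r\ge0$ and $l>|E_k|$, choose $r'\in(r,r+l)\setminus E_k$. Since $T_j$ is nonincreasing,
$$N_k(s)\le T_k(r')+s2^kr'\le T_j(r)+(s+\eta)2^k(r+l).$$
Let $l\downarrow|E_k|$ and minimize over $r$, using $1.9+\eta\le2$ and $0.4+\eta\le\frac12$. ∎

**Lemma 8.** *For $k>k_0$,*
$$N_k(1.9)-N_k(1)\ge\tfrac54\big(N_k(1)-N_k(0.4)\big)-21\beta_k .$$

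*Proof.* Put $\sigma=2^k$. Let $R$ and $\rho$ be minimizers in the definitions of $N_k(0.4)$ and $N_k(1.9)$ respectively. Then
$$N_k(1)-N_k(0.4)\le0.6\,\sigma R,\qquad N_k(1.9)-N_k(1)\ge0.9\,\sigma\rho .$$
If $\rho\ge\frac56R$, the lemma follows. Assume $\rho<\frac56R$. It suffices to prove $|E_k|\ge R/28$, since then $\frac54\cdot0.6\,\sigma R\le21\beta_k$.

Let $S$ be the convex function of Lemma 6, and let $J=(\frac67R^2,R^2)$. By the minimality of $R$, the left derivative of $S$ at $R^2$ is at most $-\sigma/(5R)$. By the minimality of $\rho$, we have $S(\rho^2)-S(R^2)\le2\sigma R$. Also $\tau-\rho^2\ge R^2/7$ for $\tau\in J$. Convexity therefore gives
$$\frac{\sigma}{5R}\le-S'\le\frac{14\sigma}{R}\quad\text{on }J,$$
for both one-sided derivatives. Hence the pointwise second derivative satisfies $\int_JS''\le14\sigma/R$. By Chebyshev's inequality, there is a set $J'\subset J$ with $|J'|\ge R^2/14$ on which $S$ is twice differentiable and $S''\le196\sigma/R^3$.

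Fix $\tau=r^2\in J'$. We show that $r\in E_k$. Since $S\ge0$ is strictly decreasing near $\tau$, we have $S(\tau)>0$. Put $y=y_k(r)$ and $x=y-z$. Then $v(x)>0$ and $\phi_k(y)>0$, so $x\in D$ by (6).

For $x'$ near $x$, the definition of $S$ gives $\phi_k(x'+z)\le S(v(x')/\kappa)$. At $x'=x$ this forces $v(x)=\kappa\tau$. Let $m=\kappa S^{-1}$, defined near $S(\tau)$. Then $m(\phi_k(\cdot+z))$ touches $v$ from above at $x$. At the point $S(\tau)$,
$$-m'=\frac{\kappa}{|S'|}\ge\frac{\kappa R}{14\sigma},\qquad m''=\frac{\kappa S''}{|S'|^3}\le\frac{24500\,\kappa}{\sigma^2}\le\frac1{\sigma^2}.$$

If $G_k(y)=\infty$, then $r\in E_k$. Otherwise $p=D\phi_k(y)$ and $X=D^2\phi_k(y)>0$ exist. By (8),
$$|m'|X-m''\,p\otimes p\notin\operatorname{Int}F.$$
So the smaller matrix $\sigma^{-2}(\sigma^2|m'|X-p\otimes p)$ is not in $\operatorname{Int}F$ either. Consequently
$$G_k(y)\ge\Theta_k(p,X)\ge\sigma^2|m'|\ge\kappa\sigma R/14\ge\eta\sigma r,$$
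and again $r\in E_k$. Thus $|E_k|\ge|J'|/(2R)\ge R/28$. ∎

### 4.3. End of the proof of Theorem 1

Lemmas 7 and 8 give
$$b_{k+1}-b_k\ge\tfrac54(b_k-b_{k-1})-24\beta_k\qquad(k>k_0).$$
The numbers $b_k$ are nonnegative and bounded, and $b_{k_0}\le2^{k_0}\varepsilon=c/10$. Summing over $k_0<k\le M$ and using (9), we obtain
$$\tfrac54b_M\le b_{M+1}+\tfrac54b_{k_0}+24\sum_{k>k_0}\beta_k\le b_{M+1}+0.245\,c .$$
Hence $\limsup b_k\le0.98\,c$.

Suppose that $v(x)>0$ for some $x\in W$. By (6), $T_k(r)\ge c$ for $r\le\sqrt{v(x)/\kappa}$. So
$$b_k\ge\min\big\{c,\ 2^k\sqrt{v(x)/\kappa}\big\}=c$$
for large $k$, a contradiction. Thus $v=0$ on $W$, and $u=-v$ satisfies statement 3. ∎

## 5. The explicit tests

In this section $F$ is borderline. Hence $\Theta_k(p,X)>0$ for $p\ne0$.

**Lemma 9.** *For $\alpha>0$,*
$$\sum_ka_k(e)^\alpha<\infty\iff\int_{0^+}\Big(\frac{y}{f_e(y)}\Big)^\alpha\frac{dy}y<\infty .$$
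*The same holds with $\min_ea_k(e)$ and $\overline f$ in place of $a_k(e)$ and $f_e$.*

*Proof.* Let $g(\mu)=\operatorname{dist}(-\mu P_e,F)$ and $f=f_e$. For the second assertion, take instead the minimum of these distances over $e$, and $f=\overline f$. In both cases $g$ is nondecreasing, $g(\mu)\le\mu$, and
$$y<g(\mu)\iff\mu>y+f(y).$$
Integrating $y^{\alpha-1}\mu^{-\alpha-1}$ over $\{0<y<g(\mu),\ 0<\mu<1\}$ in both orders gives
$$\int_0^1\Big(\frac{g(\mu)}\mu\Big)^\alpha\frac{d\mu}\mu=\int_0^1y^{\alpha-1}\big((y+f(y))^{-\alpha}-1\big)_+\,dy .$$
By monotonicity of $g$, the left side is finite exactly when the series converges. The right side is finite exactly when $\int_{0^+}y^{\alpha-1}(y+f)^{-\alpha}dy<\infty$. In that case, integration over $[y/2,y]$ shows that $y/(y+f(y))\to0$. So $y+f$ may be replaced by $f$. ∎

**Lemma 10.** *If the SMP fails, there is a unit vector $e$ with the following property. For every neighbourhood $U$ of $e$ in $S^{n-1}$, there are a finite-energy sequence and a constant $L$ such that, almost everywhere and for all $k$,*
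$$D\phi_k\cdot e\ge8,\qquad|D\phi_k|\le L,\qquad D\phi_k/|D\phi_k|\in U .$$

*Proof.* Take a finite-energy sequence from Theorem 1, and a point where its limit has a gradient $p\ne0$. Put $e=p/|p|$. Replacing $\phi_k$ by $2\phi_{k-1}$ preserves finite energy, so we may assume $|p|>8$. Now restrict to a small ball about the point and discard finitely many terms. ∎

### Proof of Theorem 2

**(a)** Suppose that the SMP fails. Take $e$ from Lemma 10, the neighbourhood $U$ of $e$ from the hypothesis, and the corresponding sequence. Fix $k$ and write
$$\phi=\phi_k,\quad \nu=\frac{D\phi}{|D\phi|},\quad X=D^2\phi,\quad H=\operatorname{tr}(P_{\nu^\perp}X),\quad\delta=\Theta_k(D\phi,X).$$
All constants below are independent of $k$.

Since $X\ge0$, we have $X\le2HI+2(\operatorname{tr}X)P_\nu$. If $\delta\operatorname{tr}X\le1$, it follows that $\delta X-D\phi\otimes D\phi\le2\delta HI-P_\nu$, so $a_k(\nu)\le2\delta H$. Hence, almost everywhere,
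$$\frac1\delta\le\operatorname{tr}X+\frac{2H}{a_k(\nu)}. \tag{10}$$
Integration along coordinate lines gives $\int_B\operatorname{tr}X\le C$.

Fix a unit vector $e'$ and $0<r\le2$. Choose orthonormal coordinates with last axis $e'$. On the set $E=\{|\nu-e'|\le r\}$ we have
$$H\le2\sum_{i<n}\partial_{ii}\phi+8r^2\operatorname{tr}X,\qquad|\partial_i\phi|\le Lr\quad(i<n).$$
On a line parallel to the $i$th axis, $\partial_i\phi$ is monotone. So the integral of $\partial_{ii}\phi$ over the part of the line where $|\partial_i\phi|\le Lr$ is at most $2Lr$. Therefore $\int_EH\le Cr$.

Thus the image of $C^{-1}H\,dx$ under $\nu$ is admissible in the definition of $\|\cdot\|_*$, and it is concentrated on $U$. By (10),
$$\int_B\frac1\delta\le C+C\|\mathbf 1_U/a_k\|_*\le C'\|\mathbf 1_U/a_k\|_*,$$
where we used $a_k\le1$ and $\|\mathbf 1_U\|_*>0$. The Cauchy–Schwarz inequality gives $\int_B\delta\ge c\,\|\mathbf 1_U/a_k\|_*^{-1}$. Summing over $k$ contradicts finite energy.

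**(b)** By Lemma 9, for some $M$ the compact set
$$K=\Big\{p:\tfrac12\le|p|\le1,\ \sum_ka_k(p/|p|)\le M\Big\}$$
has positive measure. By Brenier's theorem [Br], there is a convex function $\phi$ on the unit ball $B$ whose gradient sends normalized Lebesgue measure on $B$ to normalized Lebesgue measure on $K$. In particular, $\phi$ is Lipschitz and nonconstant.

The Legendre transform $\phi^*(p)=\sup_{x\in B}(p\cdot x-\phi(x))$ is finite and convex on $\mathbb R^n$. It is therefore twice differentiable at $D\phi(x)$ for almost every $x$. Differentiating the relation $x\in\partial\phi^*(D\phi(x))$ gives $D^2\phi^*(D\phi)\,D^2\phi=I$ almost everywhere. Hence $D^2\phi\ge I/\operatorname{tr}D^2\phi^*(D\phi)$, and
$$\sum_k\int_B\Theta_k(D\phi,D^2\phi)\le M\int_B\operatorname{tr}D^2\phi^*(D\phi)=\frac{M|B|}{|K|}\int_K\operatorname{tr}D^2\phi^*<\infty .$$
So the constant sequence $\phi_k=\phi$ has finite energy.

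**(c)** Put $\varepsilon_k=\sqrt{a_k(e_k)}$ and $\phi_k=\frac12e_k\cdot x+\frac14\varepsilon_k|x|^2$ on the unit ball. Then $D\phi_k\otimes D\phi_k\le P_{e_k}+\varepsilon_k^2I$. Therefore
$$4\varepsilon_kD^2\phi_k-D\phi_k\otimes D\phi_k\ge a_k(e_k)I-P_{e_k},$$
and so $\Theta_k(D\phi_k,D^2\phi_k)\le4\varepsilon_k$. By (1), this is a finite-energy sequence. The last assertion follows from Lemma 9 with $\alpha=\frac12$. ∎

### Proof of Theorem 3

**(a)** One direction is Theorem 2(c). For the other, suppose that the SMP fails and take a sequence from Lemma 10. Fix $0\le\chi\in C_c^\infty(B)$ with $\int\chi^2=1$. Put
$$p_k=\int\chi^2D\phi_k=-\int\phi_kD(\chi^2),\qquad e_k=\frac{p_k}{|p_k|},\qquad\varepsilon_k=\int_B\Theta_k(D\phi_k,D^2\phi_k).$$
We have $|p_k|\ge8$. Finite energy gives $\sum|e_{k+1}-e_k|<\infty$ and $\sum\varepsilon_k<\infty$. It remains to prove that $\sqrt{a_k(e_k)}\le C\varepsilon_k$.

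The convex set $F$ is an intersection of half-spaces $\{A:\operatorname{tr}(QA)\ge-\lambda\}$. Since $\mathcal P\subset F$, we can take $Q\ge0$, $\operatorname{tr}Q=1$ and $\lambda\ge0$. Fix one such half-space and write $|\xi|_Q=(Q\xi\cdot\xi)^{1/2}$. Almost everywhere,
$$|D\phi_k|_Q^2\le\Theta_k(D\phi_k,D^2\phi_k)\operatorname{tr}(QD^2\phi_k)+4^k\lambda. \tag{11}$$
Let $Y=\int\chi^2|D\phi_k|_Q$. The singular part of the Hessian is nonnegative, so
$$\int\chi^4\operatorname{tr}(QD^2\phi_k)\le-\int QD\phi_k\cdot D(\chi^4)\le CY,\qquad C=4\sup\chi|D\chi| .$$
Take square roots in (11), integrate against $\chi^2$, and apply Cauchy–Schwarz. This gives $Y\le\sqrt{C\varepsilon_kY}+2^k\sqrt\lambda$, and hence $Y\le C\varepsilon_k+2^{k+1}\sqrt\lambda$. Since $|e_k|_Q\le Y/8$, we obtain
$$|e_k|_Q^2\le C^2\varepsilon_k^2+4^k\lambda .$$
The constant $C$ does not depend on the half-space. So $4^{-k}(C^2\varepsilon_k^2I-P_{e_k})$ lies in all of them, and $a_k(e_k)\le C^2\varepsilon_k^2$.

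**(b)** By (a) and Lemma 9, we need only show that $\sum_k\sqrt{\min a_k}<\infty$ implies (1). We take $e_k$ to be a suitable minimizer of $a_k$.

Let $n=2$. A supporting half-space of $F$ at $0$ gives $|e_k|_Q\le\sqrt{a_k(e_k)}\to0$. So $Q$ is a rank one projection. Let the unit vector $e$ span its kernel. With suitable signs, $|e_k-e|\le2|e_k|_Q$, and (1) follows.

If $F$ is definable, choose a definable minimizer $e(\mu)$ of $\operatorname{dist}(-\mu P_e,F)$. Its coordinates are monotone near $\mu=0$. These are the definable choice and monotonicity theorems [vdD]. Hence $e_k=e(4^{-k})$ has finite variation, and (1) follows.

**(c)** If $\overline f(y)=O(y)$, the SMP holds by Theorem 2(a) and Lemma 9. Otherwise the semialgebraic function $\mu^{-1}\min_e\operatorname{dist}(-\mu P_e,F)$ has lower limit $0$ as $\mu\to0^+$. By its Puiseux expansion, it is $O(\mu^\theta)$ for some $\theta>0$. Choosing minimizers as in the definable case of (b) gives (1). So the SMP fails by Theorem 2(c). ∎

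## 6. The threshold depends on the dimension of the degenerate directions

Let $n=2$, $0\le s\le1$ and $\gamma>1$. Let $\Lambda\subset[0,1]$ be the support of a probability measure $\pi$ with $\pi([t-r,t+r])\asymp r^s$ for $t\in\Lambda$ and $0<r\le1$. A point, a self-similar Cantor set and an interval are examples. Put $\zeta_t=(t,1)/\sqrt{1+t^2}$ and $\varepsilon_k=k^{-\gamma/2}$, and define
$$F=\mathcal P+\Big(\{0\}\cup\big\{4^{-k}(\varepsilon_k^2P_{\zeta_t^\perp}-P_{\zeta_t}):\ k\ge1,\ t\in\Lambda\big\}\Big).$$
The set in parentheses is compact, and each of its nonzero elements has a positive eigenvalue. So $F$ is a borderline subequation. Comparing eigenvalues gives
$$\overline f(y)=\max\{4^{-k}:4^{-k}\varepsilon_k^2\le y\}\asymp y\log^\gamma(1/y)\qquad(y\to0^+),$$
independently of $\Lambda$.

**Proposition 11.** *$F$ is a gap subequation. It satisfies the SMP if and only if $\gamma\le2/(1+s)$.*

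*Proof.* Suppose that $a=a_k(e)<\frac12$. Then $aI-P_e\ge4^{k-j}(\varepsilon_j^2P_{\zeta_t^\perp}-P_{\zeta_t})$ for some $j$ and $t$. Evaluating on $e$ gives $j\le k$. Evaluating on a unit vector $\zeta_t^\perp$ orthogonal to $\zeta_t$ then gives $a\ge\varepsilon_k^2+(e\cdot\zeta_t^\perp)^2$. So in all cases
$$a_k(e)\ge\min\Big\{\tfrac12,\ \varepsilon_k^2+\min_{t\in\Lambda}(e\cdot\zeta_t^\perp)^2\Big\}.$$
For $\xi=(1,0)$ this gives $a_k(\xi)\ge\frac12$, so $\int_{0^+}dy/\underline f=\infty$ by Lemma 9. Since $\gamma>1$, we also have $\int_{0^+}dy/\overline f<\infty$. Thus $F$ is a gap subequation.

The $r$-neighbourhood of $\Lambda$ has length $O(r^{1-s})$ for $r\le1$. A dyadic decomposition therefore gives $\int_{S^1}1/a_k\le C\varepsilon_k^{-1-s}$. By Theorem 2(a), the SMP holds if $\sum\varepsilon_k^{1+s}=\infty$, that is, if $\gamma\le2/(1+s)$.

Conversely, suppose that $\sum\varepsilon_k^{1+s}<\infty$. The convolution of $\pi$ with the uniform distribution on $[0,\varepsilon_k]$ has density at most $C\varepsilon_k^{s-1}$. Let $q_k$ be its quantile function on $(0,1)$. Then $q_k$ is increasing, $q_k'\ge c\varepsilon_k^{1-s}$ almost everywhere, and $\operatorname{dist}(q_k,\Lambda)\le\varepsilon_k$. Moreover $0\le q_{k+1}\le q_k$.

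On a disc in the strip $0<x_1<1$, the convex functions
$$\phi_k(x)=\tfrac14\Big(x_2+\int_0^{x_1}q_k\Big)$$
are uniformly bounded and decrease to a nonconstant limit. At almost every point there is a $t\in\Lambda$ with
$$D\phi_k\otimes D\phi_k\le\tfrac14P_{\zeta_t}+\varepsilon_k^2P_\xi .$$
We also have $I\le4(P_{\zeta_t}+P_\xi)$. With $\delta=20\varepsilon_k^2/q_k'$ and $k$ large, it follows that
$$\delta D^2\phi_k-D\phi_k\otimes D\phi_k\ge4\varepsilon_k^2P_\xi-\tfrac14P_{\zeta_t}\ge\varepsilon_k^2P_{\zeta_t^\perp}-P_{\zeta_t}.$$
Hence $\Theta_k(D\phi_k,D^2\phi_k)\le C\varepsilon_k^{1+s}$. The sequence has finite energy, and the SMP fails by Theorem 1. ∎
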